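# Closed-Form Asymmetric Space–Time Covariance Functions without Ridges

Claude

*Autonomous unpublished manuscript*

## Abstract

Stein asked for explicit space-time covariance functions that have any prescribed smoothness in space, any prescribed smoothness in time, and no singularity away from the origin. This paper constructs them. A hierarchical mixture over anisotropic dilations gives an asymmetric covariance class whose members are finite sums of incomplete gamma functions. The two smoothness parameters and the two tail parameters are arbitrary positive numbers. Every member is infinitely differentiable away from the origin and satisfies Stein's spectral condition. The same mixture yields self-similar generalized covariances with exact power-law margins, including the irrational case that Stein left open. Such a model can be both of closed form and real analytic away from the origin if and only if the ratio of its smoothness parameters is rational. Finally, every positive continuous spectral density with power-law limits at zero and infinity is shown to lie within a factor $1\pm\varepsilon$, at all frequencies, of the spectral density of a closed-form model. Kriging with closed forms is therefore nearly optimal for all designs at once.

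## 1 Introduction

Environmental processes seldom behave alike in space and in time. A diffusing quantity is rougher in time than in space, wind records can have long memory in time but not in space, and a prevailing flow makes the dependence asymmetric. A covariance model should accommodate these features. It should also have a formula, because likelihood evaluation and kriging need its value at a very large number of lags.

Let $K(h,u)$ be a stationary covariance function with spatial lag $h\in\mathbb R^d$ and temporal lag $u\in\mathbb R$. It is *asymmetric* if $K(h,u)\ne K(h,-u)$ somewhere. Stein (2005, 2013) set out three requirements for a class of space-time models.

1. It should allow any degree of smoothness in space and any degree in time.
2. Its members should be smoother away from the origin than at the origin, and preferably infinitely differentiable there. Singularities away from the origin, which we call *ridges*, can make the correlation of two increments jump under a tiny change of location.
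3. Its members should be readily computable. An integral representation is not accepted as a solution.

Motivated by the screening effect, Stein (2011) also proposed that the spectral density $f$ satisfy

$$
\lim_{|w|\to\infty}\ \sup_{|v|\le R}\left|\frac{f(w+v)}{f(w)}-1\right|=0\qquad\text{for every }R<\infty. \tag{1}
$$

Earlier constructions fall into three groups. The first starts from a spectrum, a half-spectrum or a stochastic partial differential equation (Stein, 2005; Horrell and Stein, 2017; Lindgren et al., 2024). These models control both degrees of smoothness, but their covariances are explicit only in special cases. Stein (2013) obtained convergent series for a self-similar subclass of generalized covariances. Those functions are infinitely differentiable away from the origin only when one smoothness parameter is an integer multiple of the other. He remarked that he knew of no generalized covariance with this property when the two parameters and their ratio are irrational (Stein, 2013, Section 2.4).

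The second group starts from formulas (Cressie and Huang, 1999; Gneiting, 2002; see Yarger, 2026, for asymmetric versions). Its finitely smooth members typically have ridges. The closest precedent for the present work is an error-function model of C. Ma (2003). As Stein (2013) notes, it has no ridges, but its spatial smoothness is fixed at $1/2$ and its temporal smoothness does not exceed $1/4$.

The third group transports a spatial field with a random velocity (Cox and Isham, 1988; Schlather, 2010). P. Ma (2025) combined this idea with scale mixing and obtained closed-form Lagrangian Matérn and confluent hypergeometric models. Chen and Ma (2026) pursue that approach with attention to screening, the Markov property and long-range dependence. A stated aim of P. Ma (2025) is to allow arbitrary and different smoothness and long-range dependence in space and in time. The general form proposed there is

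$$
\sigma^2|I+u^2\Lambda|^{-a/(2d)}\,\varphi\Big(\big\{(h-\lambda u)^\top(I+u^2\Lambda)^{-1}(h-\lambda u)\big\}^{1/2}\Big),\qquad a\ge d, \tag{2}
$$

and it does not reach this aim. If $\varphi$ is a Matérn correlation and $\lambda\neq0$, the two degrees of smoothness coincide. The temporal decay $|u|^{-a}$ is integrable when $d\ge2$. Moreover, the singularity of $\varphi$ reappears along the whole line $h=\lambda u$.

This paper keeps the hierarchical mixture idea and changes its two ingredients. The mixing variable rescales space and time at different rates, and the base covariance is a Gneiting function matched to those rates. The match makes the mixture integrable in closed form. Three results follow.

* Theorem 1 gives a closed-form asymmetric class that meets all of Stein's requirements and has four free smoothness and tail parameters.
* Theorem 2 settles Stein's irrational case with an explicit formula. It also determines when a self-similar closed form can be real analytic away from the origin.
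* Theorem 3 shows that closed forms reproduce a large nonparametric class of spectra with uniformly small relative error.

Section 2 introduces the mixture, and Sections 3, 4 and 5 present the three theorems. Section 6 discusses limitations. All proofs are in the Appendix.

## 2 A Hierarchical Mixture over Dilations

### 2.1 Space-Time Process Representation

Put $n=d+1$ and $z=(h,u)$, with frequency $w=(\omega,\tau)$. Given smoothness parameters $\nu_s,\nu_t>0$, let

$$
\nu=\min(\nu_s,\nu_t),\qquad \theta=\nu/\max(\nu_s,\nu_t)\in(0,1].
$$

We split $z=(\xi,\eta)\in\mathbb R^p\times\mathbb R^q$ so that $\xi$ is the lag with the smaller parameter. Thus $(\xi,\eta)=(u,h)$ if $\nu_t\le\nu_s$, and $(\xi,\eta)=(h,u)$ otherwise. Frequencies are split in the same way as $w=(w_1,w_2)$. Define

$$
x=|\xi|^2,\quad y=|\eta|^2,\quad \delta_rz=(r^{1/2}\xi,\,r^{\theta/2}\eta),\quad [z]=x+y^{1/\theta},\quad D=\frac{p+\theta q}{2}\le\frac n2 .
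$$

Then $[\delta_rz]=r[z]$ and $\det\delta_r=r^D$. Such dilations are familiar from operator scaling fields (Biermé et al., 2007). A function $F$ is *homogeneous of degree $b$* if it is continuous away from the origin and $F(\delta_rz)=r^bF(z)$ for all $r>0$. We write $F\sim G$ if $F/G\to1$, and $F\asymp G$ if $F/G$ lies between two positive constants.

The base covariance is the following member of the class of Gneiting (2002):

$$
g(z)=(1+x)^{-a}\exp\{-y/(1+x)^\theta\},\qquad a>D. \tag{3}
$$

Let $W$ be a centered process with covariance $g$, and let $R\sim\mathrm{Beta}(\nu,1)$ be independent of $W$. The process $W(\delta_R^{-1}\,\cdot)$ has correlation function

$$
S(z)=\nu\int_0^1r^{\nu-1}g(\delta_r^{-1}z)\,\mathrm dr. \tag{4}
$$

This component determines the local behavior.

For the tails, take a second pair $\alpha_s,\alpha_t>0$ and put $\alpha=\min(\alpha_s,\alpha_t)$. Primed symbols such as $\theta',x',y',\delta_r',[z]',D',a',g'$ denote the objects above built from this pair. Taking $1/R\sim\mathrm{Beta}(\alpha,1)$ gives

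$$
L(z)=\alpha\int_1^\infty r^{-\alpha-1}g'(\delta_r'^{-1}z)\,\mathrm dr. \tag{5}
$$

### 2.2 Covariance Function Representation

Let $\Gamma(\cdot,\cdot)$ and $\gamma(\cdot,\cdot)$ be the upper and lower incomplete gamma functions. For $y>0$ and real $b$, put

$$
I_b(\rho,y)=\int_0^\rho s^{b-1}e^{-y/s^\theta}\,\mathrm ds=\frac{y^{b/\theta}}{\theta}\,\Gamma\Big(-\frac b\theta,\frac{y}{\rho^\theta}\Big).
$$

**Proposition 1.** *Suppose that $a=m+1-\nu$ and $a'=m'+1+\alpha$ for integers $m,m'\ge0$. Then*

$$
S(z)=\nu\sum_{j=0}^m\binom mj(-x)^j\big\{I_{\nu-j}(1+x,y)-I_{\nu-j}(x,y)\big\}, \tag{6}
$$

$$
L(z)=\frac{\alpha}{\theta'}\sum_{j=0}^{m'}\binom{m'}j(-x')^j\,y'^{\,-(\alpha+j)/\theta'}\,\gamma\Big(\frac{\alpha+j}{\theta'},\frac{y'}{(1+x')^{\theta'}}\Big). \tag{7}
$$

*At $y=0$ or $y'=0$ the formulas are read by continuity.*

**Remark 1.** The integers restrict only the auxiliary exponents $a$ and $a'$. They place no restriction on $\nu_s,\nu_t,\alpha_s,\alpha_t$.

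## 3 A New Class of Asymmetric Space-Time Covariance Models

Fix $\lambda\in\mathbb R^d$. Let $B\xi=\lambda u$ if $\xi=u$, and $B\xi=\lambda^\top h$ if $\xi=h$. The proposed model is

$$
K(h,u)=\sigma_1^2\,S(\xi,\eta-B\xi)+\sigma_2^2\,L(h,u). \tag{8}
$$

Range parameters enter by rescaling $h$ and $u$. The following result is proved in Appendix A.3.

**Theorem 1.** *Let $d\ge1$, $\lambda\in\mathbb R^d$ and $\nu_s,\nu_t,\alpha_s,\alpha_t,\sigma_1,\sigma_2>0$ be arbitrary. Choose $m,m'$ in Proposition 1 so large that $a>\max(n/2,\alpha_s,\alpha_t)$ and $a'>n/2$. Then the closed-form function (8) is strictly positive definite and has a spectral density $f$. It has the following properties, where $c_1,\dots,c_4$ are positive constants.*

*(i) Smoothness. As $|\omega|\to\infty$ and $|\tau|\to\infty$, respectively,*

$$
\int f(\omega,\tau)\,\mathrm d\tau\sim c_1|\omega|^{-2\nu_s-d},\qquad \int f(\omega,\tau)\,\mathrm d\omega\sim c_2|\tau|^{-2\nu_t-1}.
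$$

*These are the spectral tails of Matérn models. In particular, the process is $k$ times mean-square differentiable in space if and only if $k<\nu_s$, and in time if and only if $k<\nu_t$.*

*(ii) Tails. For fixed $u$, $K(h,u)\sim c_3|h|^{-2\alpha_s}$ as $|h|\to\infty$. For fixed $h$, $K(h,u)\sim c_4|u|^{-2\alpha_t}$ as $|u|\to\infty$. Hence there is long-range dependence (a nonintegrable covariance) in space if and only if $\alpha_s\le d/2$, and in time if and only if $\alpha_t\le1/2$.*

*(iii) No ridges. $K$ is infinitely differentiable on $\mathbb R^{n}\setminus\{0\}$.*

*(iv) Spectral regularity. $f$ satisfies (1).*

*(v) Asymmetry. $K(h,u)-K(h,-u)$ has the sign of $u\,\lambda^\top h$.*

**Remark 2.** Formula (6) shows why no ridge forms along $\xi=0$. The only terms that could be singular there are $x^jI_{\nu-j}(x,y)$. For $y>0$ they carry the factor $\exp(-y/x^\theta)$, which vanishes to infinite order at $x=0$.

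**Remark 3.** The shift in (8) acts on the smoother lag. Thus $\lambda$ is a velocity when time is rougher, and a delay per unit distance when space is rougher. Shifting the rougher lag would pass its roughness to the other margin, as happens in (2).

**Example 1 (Two spatial dimensions).** Let $d=2$, $\min(\nu_s,\nu_t)<3/2$ and $\alpha_s,\alpha_t\le3/2$. The larger smoothness parameter is unrestricted, and every degree of long-range dependence is included. One may take $m=2$ and $m'=1$, so that $K$ involves eight incomplete gamma functions.

A small modification strengthens (iii) to real analyticity.

**Proposition 2.** *Let $M>1/\theta$ be an integer, and replace $x$ by $x+cy^M$ in (6). For all sufficiently small $c>0$, the resulting function (8) is strictly positive definite, satisfies (i)–(iv), and is real analytic away from the origin. It is asymmetric if $\lambda\ne0$.*

## 4 Power-Law Models and the Limits of Closed Forms

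Stein (2013) posed his problem for self-similar fields. A continuous even function $H$ is a *generalized covariance of order $k$* with spectral density $f$ if

$$
\sum_{i,j}c_ic_jH(z_i-z_j)=\int\Big|\sum_jc_je^{\mathrm iw^\top z_j}\Big|^2f(w)\,\mathrm dw \tag{9}
$$

whenever $\sum_jc_jP(z_j)=0$ for all polynomials $P$ of degree at most $k$. For real $\zeta$, put

$$
\Pi_\zeta(y)=\begin{cases}\Gamma(-\zeta)\,y^\zeta,&\zeta\notin\{0,1,2,\dots\},\\ (-1)^{\zeta+1}y^\zeta\log y/\zeta!,&\zeta\in\{0,1,2,\dots\}.\end{cases}
$$

We use two standard facts (Matheron, 1973; see also Stein, 2013). First, (9) determines $H$ up to an even polynomial of degree at most $2k$. Second, for $0<\zeta<k+1$, the function $\Pi_\zeta(|h|^2)$ is a generalized covariance of order $k$ on $\mathbb R^d$ whose spectral density is a positive multiple of $|\omega|^{-2\zeta-d}$.

Let $k=\lfloor\max(\nu_s,\nu_t)\rfloor$. A *power-law model* is a generalized covariance $H$ of order $k$ whose spectral density is positive and homogeneous of degree $-\nu-D$, and whose margins are

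$$
H(h,0)=C_s\Pi_{\nu_s}(|h|^2),\qquad H(0,u)=C_t\Pi_{\nu_t}(u^2).
$$

An impossibility result needs a definition of closed form, and we adopt a generous one. A function has a *closed form* if, on some ball of $\mathbb R^n$, it agrees with an element of the last field in a tower

$$
\mathbb C(z)=\mathbb F_0\subset\mathbb F_1\subset\dots\subset\mathbb F_\ell .
$$

These are fields of meromorphic functions on a connected complex neighborhood of the ball. Each $\mathbb F_i$ is generated over $\mathbb F_{i-1}$ by the entries of a vector $v$ that satisfies $\partial v/\partial z_j=A_jv$ for $j=1,\dots,n$, with matrices $A_j$ over $\mathbb F_{i-1}$.

This class contains every finite expression built from algebraic functions, exponentials, logarithms, real powers, and solutions of linear differential equations with polynomial coefficients, nested to any depth. Bessel, error, incomplete gamma and hypergeometric functions with fixed parameters are therefore all allowed.

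**Theorem 2.** *Let $d\ge1$ and $\nu_s,\nu_t,C_s,C_t>0$.*

*(i) There is a closed-form power-law model that is infinitely differentiable away from the origin. Up to rescaling $h$ and $u$ and adding a polynomial, it is*

$$
H(z)=\sum_{j=0}^m\binom mj(-x)^j\Big\{\frac1\theta\,\Pi_{(\nu-j)/\theta}(y)-I_{\nu-j}(x,y)\Big\}, \tag{10}
$$

*extended by continuity to $y=0$. Here $m$ is any nonnegative integer with $m+1-\nu>D$.*

*(ii) There is a closed-form power-law model that is real analytic away from the origin if and only if $\nu_s/\nu_t$ is rational. In that case it can be written with polynomials, real powers and logarithms alone.*

**Remark 4.** Part (i) answers the question of Stein (2013, Section 2.4). Part (ii) shows that the failure of analyticity in (10) cannot be avoided when the ratio is irrational. By Proposition 2, the obstruction is specific to exact self-similarity.

## 5 Closed Forms for Existing Covariance Models

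Call an even spectral density $f$ *regular* if it is continuous and positive away from the origin and satisfies the following two conditions.

* For some pair $(\nu_s,\nu_t)$, $f\sim f_\infty$ as $|w|\to\infty$, where $f_\infty$ is positive and homogeneous of degree $-\nu-D$.
* Either $f$ is continuous and positive at the origin, or, for some pair $(\alpha_s,\alpha_t)$, $f\sim f_0$ as $w\to0$, where $f_0$ is positive and $\delta'$-homogeneous of degree $\alpha-D'<0$.

The dependence of $f_\infty$ and $f_0$ on direction is unrestricted, so anisotropy and asymmetry are allowed at every scale.

**Theorem 3.** *Let $f$ be regular and $0<\varepsilon<1$. There is a closed-form covariance $K_\varepsilon$, infinitely differentiable away from the origin, whose spectral density satisfies*

$$
(1-\varepsilon)f(w)\le f_\varepsilon(w)\le(1+\varepsilon)f(w)\qquad\text{for all }w\ne0. \tag{11}
$$

*It is a finite sum of incomplete gamma functions and Gaussian functions, multiplied by monomials in $z$ and powers of $|h|$ and $|u|$.*

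**Remark 5.** By (11), the variance of every linear combination of the process is reproduced within a factor $1\pm\varepsilon$. The standard comparison of prediction errors (see Stein, 1999) then applies. For every design and every predictand, the kriging predictor computed from $K_\varepsilon$ has true mean squared error at most $(1+\varepsilon)/(1-\varepsilon)$ times the optimum. A uniform approximation of the covariance function itself gives no such guarantee on dense designs.

**Example 2 (Stein's class).** The spectral densities

$$
\{c_1(a_1^2+|\omega|^2)^{b_1}+c_2(a_2^2+\tau^2)^{b_2}\}^{-b}
$$

of Stein (2005), with positive parameters, are regular whenever they are integrable. Here $\nu_s/b_1=\nu_t/b_2=b-d/(2b_1)-1/(2b_2)$.

**Example 3 (Advection and diffusion).** Fractional advection-diffusion equations driven by white noise have the asymmetric spectra

$$
\{(\tau+\lambda^\top\omega)^2+(\kappa^2+\omega^\top\Sigma\omega)^{b_1}\}^{-b}.
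$$

These are regular if $\kappa>0$, $\Sigma$ is positive definite, $b_1\ge1$ and $b>d/(2b_1)+1/2$.

## 6 Discussion

Explicit formulas are compatible with separate control of smoothness and memory in space and in time, with asymmetry, and with the absence of ridges. Within the class of regular spectra, insisting on a formula costs an arbitrarily small amount of predictive efficiency.

Several questions remain. The formulas in Theorem 1 and Theorem 2(i) are fully explicit, but Theorem 2(ii) and Theorem 3 give no bound on the number of terms. The alternating sum (6) suffers cancellation at large $x$, so an implementation will need an expansion in that region. The models have not been fitted to data here, and likelihood inference for their four exponents deserves a separate study.

## Appendix A: Technical Proofs

We write $\hat F(w)=(2\pi)^{-n}\int e^{-\mathrm iw^\top z}F(z)\,\mathrm dz$ and $\Psi_b(s,y)=s^{-b}e^{-y/s^\theta}$. The letter $C$ denotes a constant that may change from line to line.

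### A.1 Proof of Proposition 1

The match between $g$ and $\delta_r$ is the identity

$$
g(\delta_r^{-1}z)=r^a\,\Psi_a(x+r,y).
$$

Since $a+\nu-1=m$, it gives

$$
S(z)=\nu\int_0^1r^m\Psi_a(x+r,y)\,\mathrm dr=\nu\int_x^{x+1}(s-x)^ms^{-a}e^{-y/s^\theta}\,\mathrm ds. \tag{A.1}
$$

Expanding $(s-x)^m$ yields (6). In the same way,

$$
L(z)=\alpha\sum_{j=0}^{m'}\binom{m'}j(-x')^j\int_{1+x'}^\infty s^{-\alpha-j-1}e^{-y'/s^{\theta'}}\,\mathrm ds,
$$

and the substitution $t=y'/s^{\theta'}$ yields (7). ∎

### A.2 Preliminary Lemmas

Every $z\neq0$ can be written as $\delta_se$ with $s=[z]$ and $e$ in the compact set $\{[e]=1\}$. If $F$ is positive and homogeneous of degree $b$, then $F(z+v)/F(z)=F(e+\delta_s^{-1}v)/F(e)$. Hence

$$
F\asymp[z]^b,\qquad F(z+v)/F(z)\to1\quad\text{as }|z|\to\infty,\text{ uniformly for bounded }v. \tag{A.2}
$$

The set $\{[z]\le s\}$ has volume proportional to $s^D$, so $(1+[z])^{-a}$ is integrable for $a>D$.

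Fix an integer $N>n$ with $N\theta/2\ge\nu+D+1$ and $N\theta'/2>D'$. Let $\mathcal X$ be the space of real, even, continuous functions $\phi$ with finite norm $\|\phi\|=\sup_w(1+|w|)^N|\phi(w)|$.

**Lemma 1.** *Let $a>D$. For a positive integer $M$ and $0\le c\le1$, put $t=1+x+cy^M$ and $g_c=t^{-a}\exp(-y/t^\theta)$, so that $g_0=g$.*

*(a) For every multi-index $\beta$, $|\partial^\beta g_c|\le C_\beta(1+[z])^{-a}$ uniformly in $c$.*

*(b) We have $\hat g_c\in\mathcal X$, and $\hat g_c\to\hat g$ in $\mathcal X$ as $c\to0$. Moreover, $\hat g\ge0$ and $\hat g(0)>0$.*

*(c) Let $G_a(z)=g(\xi/\sqrt a,\eta)$ and $G(z)=e^{-|z|^2}$. If $|\beta|$ is even, then $w^\beta\hat G_a\to w^\beta\hat G$ in $\mathcal X$ as $a\to\infty$.*

*Proof.* (a) We have $t\ge1$ and $|\partial^\beta t|\le Ct$. Hence $|\partial^\beta t^b|\le Ct^b$ for each real $b$, and $v=\eta t^{-\theta/2}$ satisfies $|\partial^\beta v|\le C(1+|v|)$. Since $g_c=t^{-a}e^{-|v|^2}$, the chain rule gives

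$$
|\partial^\beta g_c|\le Ct^{-a}e^{-|v|^2/2}\le Ct^{-a}(1+|v|^{2/\theta})^{-a}=C(t+y^{1/\theta})^{-a}\le C(1+[z])^{-a}.
$$

(b) By (a) and dominated convergence, all derivatives of $g_c$ are integrable and converge in $L^1$ to those of $g$. This proves the first two claims. Also $\hat g(0)>0$ because $g>0$.

The Fourier transform of $g$ in $\eta$ alone is a positive multiple of

$$
(1+x)^{\theta q/2-a}\exp\{-|w_2|^2(1+x)^\theta/4\}.
$$

This is completely monotone in $x$, since $a>\theta q/2$ and $\theta\le1$. By Bernstein's theorem it is a mixture of Gaussian functions of $\xi$, so $\hat g\ge0$. This last step is Gneiting's argument.

(c) Now let $t=1+x/a$. As $a\to\infty$, $G_a\to G$ locally uniformly on $\mathbb C^n$, so all derivatives converge pointwise. By induction, $\partial^\beta G_a/G_a$ is a fixed polynomial in $z$, $t^{-1}$, $t^{-\theta}$ and $1/a$. For each positive integer $l$ and all $a\ge2l$,

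$$
(1+y)^lG_a\le C_l\,t^{l-a}\le C_l\,t^{-a/2}\le C_l\{1+x/(2l)\}^{-l}.
$$

Thus every derivative of $G_a$ converges in $L^1$, which proves (c). ∎

For $\phi\in\mathcal X$, define

$$
T\phi(w)=\int_0^1r^{\nu+D-1}\phi(\delta_rw)\,\mathrm dr,\qquad U\phi(w)=\int_1^\infty r^{D'-\alpha-1}\phi(\delta'_rw)\,\mathrm dr.
$$

Let $T_\infty\phi$ be the first integral taken over $(0,\infty)$. If $\phi=\hat F$, Fubini's theorem shows that $T\phi$ and $U\phi$ are the integrable, possibly signed, spectral densities of

$$
\int_0^1r^{\nu-1}F(\delta_r^{-1}z)\,\mathrm dr\qquad\text{and}\qquad\int_1^\infty r^{-\alpha-1}F(\delta_r'^{-1}z)\,\mathrm dr. \tag{A.3}
$$

**Lemma 2.** *The functions $T\phi$ and $U\phi$ are continuous away from the origin, and $T_\infty\phi$ is homogeneous of degree $-\nu-D$. Moreover:*

*(a) $|T\phi|\le C\|\phi\|(1+[w])^{-\nu-D}$ and $|T_\infty\phi|\le C\|\phi\|\,[w]^{-\nu-D}$.*

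*(b) $|T_\infty\phi-T\phi|+|U\phi|\le C\|\phi\|\,[w]^{-\nu-D-1}$ for $|w|\ge1$.*

*(c) $|U\phi|\le C\|\phi\|\,([w]')^{\alpha-D'}$ if $\alpha<D'$.*

*(d) If $\phi\ge0$ and $\phi(0)>0$, then $T\phi$ and $T_\infty\phi$ are strictly positive.*

*Proof.* By the choice of $N$,

$$
|\phi(w)|\le C\|\phi\|(1+[w])^{-\nu-D-1},\qquad|\phi(w)|\le C\|\phi\|(1+[w]')^{-N\theta'/2}.
$$

These bounds give continuity by dominated convergence. The substitutions $s=r[w]$ and $s=r[w]'$ give homogeneity, (a), (c) and the first bound in (b).

For $r\ge1$ we have $|\delta_r'w|\ge r^{\theta'/2}|w|$, so $|U\phi|\le C\|\phi\||w|^{-N}$. This gives the second bound in (b). Finally, (d) holds because the integrand is positive for small $r$. ∎

**Lemma 3.** *Let $\Phi$ be a polynomial with $\Phi(z)\ge c|z|^2-C$ for some $c>0$. The functions $Pe^{-\Phi}$, with $P$ a polynomial, are dense in the Schwartz space.*

*Proof.* Suppose that a tempered distribution $\Lambda$ annihilates these functions. The entire function $\zeta\mapsto\Lambda(e^{-\Phi(z)-\mathrm i\zeta^\top z})$ has zero Taylor series at the origin. So $e^{-\Phi}\Lambda$ has zero Fourier transform, and $\Lambda=0$. The Hahn–Banach theorem completes this standard argument. ∎

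### A.3 Proof of Theorem 1

Put $Jw=(w_1+B^\top w_2,\,w_2)$. By (A.3), $K$ has spectral density

$$
f(w)=\sigma_1^2\nu\,T\hat g(Jw)+\sigma_2^2\alpha\,U\hat g'(w).
$$

It is strictly positive by Lemmas 1(b) and 2(d). Hence $K$ is strictly positive definite.

*Proof of (iv).* For $w=\delta_se$ we have

$$
Jw=\delta_s\big(e_1+s^{(\theta-1)/2}B^\top e_2,\ e_2\big).
$$

If $\theta<1$, it follows that $T_\infty\hat g(Jw)\sim T_\infty\hat g(w)$ as $|w|\to\infty$, and we set $f_\infty=\sigma_1^2\nu\,T_\infty\hat g$. If $\theta=1$, then $J$ commutes with $\delta_s$, and we set $f_\infty=\sigma_1^2\nu\,(T_\infty\hat g)\circ J$. In both cases $f_\infty$ is positive and homogeneous of degree $-\nu-D$. Lemma 2(b) gives $f\sim f_\infty$ as $|w|\to\infty$. Now (1) follows from (A.2).

*Proof of (i).* Since $f/f_\infty\to1$ uniformly at infinity, each marginal of $f$ is asymptotic to the corresponding marginal of $f_\infty$. The latter are finite away from the origin by (A.2). A change of variables shows that $\int f_\infty\,\mathrm dw_2$ scales as $|w_1|^{-2\nu-p}$, and that $\int f_\infty\,\mathrm dw_1$ scales as $|w_2|^{-2\nu/\theta-q}$. These are the stated exponents.

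The temporal marginal is even. The spatial marginal is radial, because $g$ is radial in $h$ and, when $\theta=1$, $J$ only translates $\tau$. Finally, $k$-fold mean-square differentiability is equivalent to finiteness of the spectral moment of order $2k$.

*Proof of (iii).* Every derivative of $\Psi_a$ is a finite sum of multiples of $y^j\Psi_b(s,y)$. Hence $\Psi_a$, set equal to zero at $s=0$, is smooth on $[0,\infty)^2\setminus\{(0,0)\}$. When $z$ ranges over a compact set not containing the origin and $0\le r\le1$, the point $(x+r,y)$ stays in a compact subset of that region. So (A.1) may be differentiated under the integral any number of times.

The shear in (8) is linear and invertible, so it preserves smoothness away from the origin. The function $L$ is smooth everywhere, because $g'$ has bounded derivatives and $\delta_r'^{-1}$ is a contraction for $r\ge1$.

*Proof of (ii).* For $[e]'=1$,

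$$
L(\delta_s'e)=\alpha s^{-\alpha}\int_{1/s}^\infty r^{-\alpha-1}g'(\delta_r'^{-1}e)\,\mathrm dr.
$$

Lemma 1(a) gives $g'(\delta_r'^{-1}e)\le C\min(1,r^{a'})$, and $a'>\alpha$. Therefore $L\sim L_\infty$ as $|z|\to\infty$, where $L_\infty$ is (5) with the integral extended to $(0,\infty)$. This function is positive, radial in $h$, and $\delta'$-homogeneous of degree $-\alpha$. In particular,

$$
L_\infty\asymp(|h|^{2\alpha_s}+|u|^{2\alpha_t})^{-1}.
$$

Lemma 1(a) also gives $S\le C[z]^{-a}$. So the first term of (8) is $O(|z|^{-2a})$, which is $o(L_\infty)$ because $a>\max(\alpha_s,\alpha_t)$. Thus $K\sim\sigma_2^2L_\infty$. By (A.2), the fixed lag may be replaced by zero. Homogeneity then gives the two power laws.

*Proof of (v).* By (A.1), $S$ is strictly decreasing in $y$. The function $L$ is even in $u$. Replacing $u$ by $-u$ leaves $x$ unchanged and adds $4u\lambda^\top h$ to $|\eta-B\xi|^2$. The claim follows. ∎

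### A.4 Proof of Proposition 2

Call the modified function $S_c$. It is real analytic away from the origin by (A.1), since $x+cy^M>0$ there. The function $L$ is real analytic by (7), since $t^{-b}\gamma(b,t)$ is entire.

With $c(r)=cr^{M\theta-1}\le c$, we have

$$
S_c(z)=\nu\int_0^1r^{\nu-1}g_{c(r)}(\delta_r^{-1}z)\,\mathrm dr.
$$

The spectral densities of $S_c$ and $S$ therefore differ by at most

$$
C\int_0^1r^{\nu+D-1}\,\|\hat g_{c(r)}-\hat g\|\,(1+r[w])^{-\nu-D-1}\,\mathrm dr.
$$

By Lemma 2, $T\hat g\asymp(1+[w])^{-\nu-D}$. By Lemma 1(b), the displayed bound is less than $\nu T\hat g/2$ for all $w$ once $c$ is small. It is also $o([w]^{-\nu-D})$ at infinity, by the substitution $s=r[w]$ and dominated convergence.

Thus $S_c$ has a positive spectral density that is asymptotic to $\nu T_\infty\hat g$. Lemma 1(a) gives $S_c\le C[z]^{-a}$. These are the only properties of $S$ used for (i), (ii) and (iv). Asymmetry persists for small $c$ because $S_c\to S$ pointwise. ∎

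### A.5 Proof of Theorem 2: Existence

*A general construction.* Let $F$ be a smooth function of $(x,y)$ that is integrable in $z$, with $\hat F\in\mathcal X$ and $T_\infty\hat F>0$. Let $P$ be the sum of the terms $x^iy^j$ of its Taylor series that have $i+\theta j\le\nu$. Since $i+j\le\nu/\theta$, the degree of $P$ in $z$ is at most $2k$. Define

$$
H_F(z)=\int_0^1r^{\nu-1}F(\delta_r^{-1}z)\,\mathrm dr+\int_1^\infty r^{\nu-1}(F-P)(\delta_r^{-1}z)\,\mathrm dr.
$$

By Taylor's theorem there is $\epsilon>0$ such that every $z$-derivative of $(F-P)(\delta_r^{-1}z)$ is $O(r^{-\nu-\epsilon})$, locally uniformly in $z$. Hence the second integral is smooth on $\mathbb R^n$.

The double sum in (9) annihilates $P$, so Fubini's theorem gives (9) with $f=T_\infty\hat F$. Absolute convergence follows from Lemma 2(a), since

$$
\Big|\sum_jc_je^{\mathrm iw^\top z_j}\Big|^2\le C\min\{1,[w]^{(k+1)\theta}\}\qquad\text{and}\qquad(k+1)\theta>\nu .
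$$

As in Appendix A.3, the marginals of $f$ are positive multiples of $|\omega|^{-2\nu_s-d}$ and $|\tau|^{-2\nu_t-1}$. After rescaling $h$ and $u$, the two facts quoted in Section 4 give

$$
H_F(h,0)=C_s\Pi_{\nu_s}(|h|^2)+P_1(h),\qquad H_F(0,u)=C_t\Pi_{\nu_t}(u^2)+P_2(u),
$$

with even polynomials $P_1,P_2$ of degree at most $2k$. Subtracting $P_1(h)+P_2(u)-H_F(0)$ produces a power-law model.

To evaluate $H_F$, expand $\int_0^Rr^{\nu-1}F(\delta_r^{-1}z)\,\mathrm dr$ as $R\to\infty$ in positive powers of $R$, a multiple of $\log R$, a constant term and an $o(1)$ remainder. By definition, $H_F$ equals the constant term up to a polynomial in $z$. The series of the incomplete gamma function gives, for any $\theta>0$,

$$
I_b(\rho,y)=\frac1\theta\Pi_{b/\theta}(y)+\sum_{l\ge0}\frac{(-y)^l}{l!}\,\frac{\rho^{b-l\theta}}{b-l\theta}. \tag{A.4}
$$

If $b=l\theta$, the last fraction is replaced by $\log\rho$ plus a constant.

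*Proof of (i).* Take $F=g$ with $a=m+1-\nu$. This is admissible by Lemmas 1 and 2. The function $H_g$ is smooth away from the origin by the proof of Theorem 1(iii). As in (A.1),

$$
\int_0^Rr^{\nu-1}g(\delta_r^{-1}z)\,\mathrm dr=\sum_{j=0}^m\binom mj(-x)^j\{I_{\nu-j}(x+R,y)-I_{\nu-j}(x,y)\}.
$$

Apply (A.4) to $I_{\nu-j}(x+R,y)$ and expand in powers of $x/R$. The constant term is (10) plus a polynomial.

*Sufficiency in (ii).* Let $\theta=k_1/k_2$ with positive integers $k_1,k_2$. The polynomial $\Phi=x^{k_1}+y^{k_2}$ is homogeneous of degree $k_1$. By Lemma 3, $G=e^{-|z|^2}$ is a Schwartz limit of functions $F=Qe^{-\Phi}$. Taking real parts and averaging over $O(p)\times O(q)$, we may assume that $Q=\sum q_{ij}x^iy^j$ with real coefficients.

Since $T_\infty\hat G\asymp[w]^{-\nu-D}$, Lemma 2(a) gives $T_\infty\hat F>0$ when $F$ is close enough to $G$. Applying (A.4) with $(\theta,y)$ replaced by $(k_1,\Phi)$ shows that, up to a polynomial,

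$$
H_F(z)=\frac1{k_1}\sum_{i,j}q_{ij}\,x^iy^j\,\Pi_{(\nu-i-\theta j)/k_1}\big(x^{k_1}+y^{k_2}\big).
$$

This function is real analytic away from the origin. ∎

### A.6 Proof of Theorem 2: Nonexistence

In this subsection primes denote derivatives. The next lemma also follows from the structure theorem of Kumbhakar and Srinivasan (2025) for subfields of iterated Picard–Vessiot extensions, which builds on work of Umemura and Nishioka. We include a direct proof.

**Lemma 4.** *Let $\mathbb C=\mathbb E_0\subset\dots\subset\mathbb E_\ell$ be fields of meromorphic functions on a disc. Suppose that each $\mathbb E_i$ is generated over $\mathbb E_{i-1}$ by the entries of a vector $v$ with $v'=Av$, where $A$ is a matrix over $\mathbb E_{i-1}$. Let $\mathbb L$ be a field that is closed under differentiation, with $\mathbb C\subsetneq\mathbb L\subset\mathbb E_\ell$. Then some nonconstant element of $\mathbb L$ extends meromorphically to $\mathbb C$.*

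*Proof. Step 1: a Riccati equation.* The field $\mathbb L$ is linearly disjoint over $\mathbb C$ from $\mathbb E_0$, but not from $\mathbb E_\ell$. Choose $i$ such that it is linearly disjoint from $\mathbb K=\mathbb E_{i-1}$ but not from $\mathbb E_i=\mathbb K(v)$. By transitivity of linear disjointness, and after clearing denominators, some $\mathbb K$-independent elements of $\mathbb K[v]$ are dependent over the compositum $\mathbb{KL}$.

These elements lie in the $\mathbb K$-space of polynomials in $v$ of some bounded degree. That space is finite-dimensional and closed under differentiation. A $\mathbb K$-basis $b$ of it therefore satisfies $b'=Mb$ with $M$ over $\mathbb K$, and it is dependent over $\mathbb{KL}$.

Split $b=(b_1,b_2)$, where $b_2$ is a maximal $\mathbb{KL}$-independent subfamily. Then $b_1=Zb_2$ for a matrix $Z$ over $\mathbb{KL}$ whose entries are not all in $\mathbb K$. Differentiation gives, in block notation,

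$$
Z'=M_{11}Z+M_{12}-Z(M_{21}Z+M_{22}). \tag{A.5}
$$

*Step 2: translates.* Write $Z(\zeta)=\mathcal Z(\zeta,\zeta)$, where each entry of $\mathcal Z(\zeta,t)$ is a quotient of finite sums $\sum_jk_j(\zeta)l_j(t)$ with $k_j\in\mathbb K$ and $l_j\in\mathbb L$. Move the origin to a point where $M$ and all these functions are holomorphic and no denominator vanishes.

By linear disjointness, a sum $\sum_jk_j(\zeta)l_j(t)$ that vanishes for $t=\zeta$ vanishes identically. Apply this to (A.5) with denominators cleared. It follows that $\zeta\mapsto\mathcal Z(\zeta,\zeta+s)$ solves (A.5) for every small $s$.

Let $Y'=MY$ and $Y(0)=I$. For any solution $Z$ of (A.5), the matrix $Y(\zeta)$ maps the column space of $\binom{Z(0)}{I}$ onto that of $\binom{Z(\zeta)}{I}$. With $V=Y^{-1}$, we obtain for small $\zeta$ and $t$

$$
\mathcal Z(0,t-\zeta)=\{V_{11}(\zeta)\mathcal Z(\zeta,t)+V_{12}(\zeta)\}\{V_{21}(\zeta)\mathcal Z(\zeta,t)+V_{22}(\zeta)\}^{-1}.
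$$

For fixed $\zeta$, the entries on the right belong to $\mathbb L$ as functions of $t$.

The matrix $\mathcal Z(0,\cdot)$ is not constant. Otherwise, uniqueness for (A.5) would make $\mathcal Z(\zeta,\zeta+s)$ independent of $s$, and $Z(\zeta)=\mathcal Z(\zeta,0)$ would have all its entries in $\mathbb K$. Let $\mathbb L_1$ be the subfield of those elements of $\mathbb L$ whose sufficiently small translates all agree with elements of $\mathbb L$. We have shown that $\mathbb L_1\ne\mathbb C$.

*Step 3: continuation.* As a subfield of the finitely generated extension $\mathbb E_\ell$ of $\mathbb C$, the field $\mathbb L_1$ is finitely generated. Choose a small $\epsilon>0$ such that the translates of its generators by any $|s|<\epsilon$ lie in $\mathbb L$. These translates then lie in $\mathbb L_1$, so $\mathbb L_1$ is stable under all such translations.

Consequently, if every element of $\mathbb L_1$ is meromorphic on a disc of radius $R$, then every element extends to the concentric disc of radius $R+\epsilon$. Iteration proves the lemma. ∎

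*Necessity in (ii).* Suppose that $\theta$ is irrational, and that $H$ is a closed-form power-law model that is real analytic away from the origin.

In a tower for $H$, express the entries of the matrices $A_j$ as quotients of polynomials in the earlier generators. Express the derivatives of $H$ of order $2k+1$ as quotients of polynomials in all the generators. Choose a real point $(\xi_0,\eta_0)$ of the ball, with $\xi_0\ne0$ and $\eta_0\ne0$, at which all generators are holomorphic and none of these finitely many denominators vanishes. Restriction to the curve $\zeta\mapsto(\xi_0,e^\zeta\eta_0)$ then gives a tower as in Lemma 4, beginning with $\mathbb C\subset\mathbb C(e^\zeta)$.

Put $F(s,t)=H(s\xi_0,t\eta_0)$, and let $F_1$ be any partial derivative of $F$ of order $2k+1$. The functions $H\circ\delta_r$ and $r^\nu H$ have the same spectral density, so they differ by a polynomial of degree at most $2k$. Therefore

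$$
F_1(rs,r^\theta t)=r^bF_1(s,t)\qquad(r>0)
$$

for some real $b$. Suppose that $F_1\not\equiv0$, and set

$$
\psi(\zeta)=F_1(1,e^\zeta)=e^{b\zeta/\theta}F_1(e^{-\zeta/\theta},1).
$$

The function $F_1$ is real analytic on the punctured plane, and in particular at $(1,0)$ and $(0,1)$. So $\psi\not\equiv0$, and $\psi$ extends holomorphically to a connected domain made of a left half-plane, a right half-plane and a thin strip around the real axis.

The function $\chi=\psi'/\psi$ has period $2\pi\mathrm i$ on the left half-plane and period $2\pi\mathrm i\theta$ on the right half-plane. The same is true of every element of $\mathbb L=\mathbb C(\chi,\chi',\chi'',\dots)$. Near $\zeta=0$, this field lies in the restricted tower.

If $\chi$ were nonconstant, Lemma 4 would give a nonconstant meromorphic function on $\mathbb C$ with both periods. This is impossible, since the two periods generate a dense subgroup of $\mathrm i\mathbb R$. So $\chi$ is constant, and $F_1(s,t)=c\,s^{b_1}t^{b_2}$ for $s,t>0$.

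Analyticity at $(1,0)$ and $(0,1)$ forces $b_1$ and $b_2$ to be nonnegative integers. By analytic continuation, $F_1$ is a monomial on the whole punctured plane. Since this applies to every nonzero derivative of order $2k+1$, the function $F$ is a polynomial. But $F(s,0)$ is a positive multiple of $\Pi_\nu(s^2|\xi_0|^2)$, which is not a polynomial on $\mathbb R$. This contradiction completes the proof. ∎

### A.7 Proof of Theorem 3

If $f$ is continuous at the origin, omit every term involving $U$ below. By regularity and (A.2), $f\ge c(1+[w])^{-\nu-D}$ for some $c>0$. In the singular case, also $f\ge c([w]')^{\alpha-D'}$ for $|w|\le1$. Lemma 2 therefore gives

$$
|\phi|+|T\phi|+|U\phi|\le C\|\phi\|\,f\qquad\text{for all }\phi\in\mathcal X. \tag{A.6}
$$

*Step 1: reduction to compactly supported functions.* Take a continuous $\chi\ge0$, supported in $[1,2]$, with $\int\chi(s)\,\mathrm ds/s=1$. Put $\phi_1=\chi([w])f_\infty$ and $\phi_2=\chi([w]')f_0$. These functions are even, continuous and compactly supported. By homogeneity,

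$$
T\phi_1=f_\infty\int_0^{[w]}\chi(s)\frac{\mathrm ds}s,\qquad U\phi_2=f_0\int_{[w]'}^\infty\chi(s)\frac{\mathrm ds}s .
$$

Thus $T\phi_1$ equals $f_\infty$ near infinity and vanishes near the origin. Likewise, $U\phi_2$ equals $f_0$ near the origin and vanishes near infinity.

The remainder $f-T\phi_1-U\phi_2$ is $o(f)$ at infinity. At the origin it is either continuous or $o(f)$. Multiplying it by an even cutoff gives an even, continuous, compactly supported $\phi_0$ with

$$
|f-\phi_0-T\phi_1-U\phi_2|\le\varepsilon f/2 .
$$

*Step 2: approximation.* By mollification and Lemma 3, each $\phi_i$ is a limit in $\mathcal X$ of real linear combinations of the functions $w^\beta\hat G$ with $|\beta|$ even. For $\phi_0$ we use such a combination. It is the spectral density of a polynomial times $G$.

For $\phi_1$ and $\phi_2$, Lemma 1(c) lets us further replace each $w^\beta\hat G$ by $w^\beta\hat G_a$. Here $G_a$ is built from the pair $(\nu_s,\nu_t)$ for $\phi_1$, and from $(\alpha_s,\alpha_t)$ for $\phi_2$. The exponent $a$ is any sufficiently large real number, and it may be chosen separately for each term. By (A.6), these approximations can be made with total error at most $\varepsilon f/2$. The resulting function $f_\varepsilon$ satisfies (11), so it is a spectral density.

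*Step 3: closed forms.* Up to sign, $w^\beta\hat G_a$ is the Fourier transform of $F=\partial^\beta G_a$. It remains to evaluate (A.3) for this $F$. We drop the primes in the case of $U$.

Put $\langle\beta\rangle=(|\beta_1|+\theta|\beta_2|)/2$, where $\beta_1$ and $\beta_2$ are the parts of $\beta$ that refer to $\xi$ and $\eta$. Then

$$
F(\delta_r^{-1}z)=r^{a+\langle\beta\rangle}\,\partial_z^\beta\Psi_a(r+x/a,\,y).
$$

By induction on $|\beta|$, the last derivative is a finite linear combination of terms $z^\kappa\Psi_b(r+x/a,y)$ with $b=a+\langle\beta\rangle+\langle\kappa\rangle$.

Choose $a$ so that

$$
m=a+\langle\beta\rangle+\nu-1\quad\text{(for }T),\qquad m=a+\langle\beta\rangle-\alpha-1\quad\text{(for }U)
$$

is a nonnegative integer. Such values of $a$ are arbitrarily large. Each term of (A.3) is then a monomial times $\int r^m\Psi_b(r+x/a,y)\,\mathrm dr$, taken over $(0,1)$ or $(1,\infty)$. The second integral converges because $b\ge m+1+\alpha$.

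The binomial expansion of Appendix A.1 evaluates both integrals as finite sums of incomplete gamma functions. Smoothness away from the origin follows as in the proof of Theorem 1(iii). ∎
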